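# Finite-dimensional robust regulators exist for analytic nonlinear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every real-analytic plant with stabilizable and detectable linearization and hyperbolic zero dynamics, driven by a neutrally stable analytic exosystem, has a finite-dimensional local error-feedback regulator. Regulation is exact, exponentially fast and robust to small parameter changes. There is no immersion, polynomial or minimum-phase assumption. The regulator is linear apart from one static Lipschitz map, and its order is bounded by the dimensions of the plant and the exosystem alone. We also prove a necessary and sufficient solvability condition and a version for large signals. Examples show that "Lipschitz" cannot be improved to "differentiable", and that "analytic" cannot be weakened to "$C^\infty$".

## 1. Introduction

Consider a plant and an exosystem

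$$\dot x=f(x,u,w),\qquad e=h(x,u,w),\qquad \dot w=s(w),\tag{1}$$

with $x\in\mathbb R^n$, $u\in\mathbb R^m$, $e\in\mathbb R^l$ and $w\in\mathbb R^p$. The regulator problem asks for a stabilizing controller

$$\dot\xi=\eta(\xi,e),\qquad u=\theta(\xi)\tag{2}$$

that drives $e$ to zero. Unknown parameters $\mu$ of the plant or the exosystem are included in $w$, with $\dot\mu=0$. The problem therefore contains structurally stable, or robust, regulation.

**Previous results.** For linear systems, stabilizability, detectability and non-resonance guarantee a robust regulator [Da, FW]. The nonlinear theory has needed further hypotheses.

- Isidori and Byrnes [IB] solved the local problem when the joint linearization of plant and exosystem is detectable. This typically fails when $w$ contains parameters.
- In general, a smooth regulator exists exactly when the generator of the steady-state input can be *immersed* in a finite-dimensional system with a suitable linearization [Is, BDIK]. Such immersions are known for polynomial steady-state inputs with linear exosystems, and for some other special classes [Hu]. Natarajan and Weiss [NW] showed that, for stable single-input single-output plants, the least order of a $C^2$ regulator is the least dimension of a suitable immersion.
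- Byrnes and Isidori [BI] obtained semiglobal regulation of minimum-phase plants, assuming that the steady-state input satisfies a Lipschitz differential equation.
- Marconi, Praly and Isidori [MPI1] removed the immersion hypothesis when the zero dynamics have a compact attractor. Their regulator is in general only continuous. Lipschitz regulators were obtained under an additional reproducibility hypothesis [MPI2].
- Non-minimum-phase plants have been treated in special classes under additional conditions, for example in [DIM].
- Bin, Astolfi and Marconi [BAM] gave an example in which no smooth finite-dimensional regulator is robust to all small $C^0$ perturbations.

**What is new.** For analytic systems, we remove the immersion and minimum-phase hypotheses simultaneously. To my knowledge, this is the first general existence theorem for robust nonlinear regulators that needs neither. It is consistent with [BAM], since our regulator is designed for a given finite-parameter family.

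The Lipschitz class is essential. The harmonics $\tau_k=\mu z^k$, $k\ge1$, of an oscillator $\dot z=iz$ are linearly independent, and this obstructs smooth internal models. But $\tau_k=\tau_1(\tau_2/\tau_1)^{k-1}$ is a Lipschitz function of $(\tau_1,\tau_2)$ on the cone $|\tau_2|\le|\tau_1|/2$. Noetherianity turns this observation into a general principle. The Lipschitz bound then allows a small-gain argument in place of high-gain feedback, so unstable zeros do no harm.

**Borrowed ideas.** A stable filter followed by a static map is the nonlinear Luenberger observer used in [AP, MPI1]. Lemma 2 is a variant of a lemma of Coron [Co]. Feedback from an observer residual is the classical Youla structure. Finiteness properties of analytic functions were used for observability in [JG, So], and Lemma 1 uses the Bautin ideal, as in [FY]. The removal of hyperbolic modes in Lemma 4 parallels [NW, Proposition 3.2].

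## 2. Results

Throughout, $\eta$ and $\theta$ are locally Lipschitz, and "invariant" refers to both time directions. We write $w(t)$ for the exosystem trajectory through $w$, and $X=(x,\xi)$.

**Definition.** Let $\Omega$ be a compact invariant set of the exosystem, and let $\mathcal X$ be a compact set of closed-loop states. The controller (2) is a *regulator on* $\mathcal X\times\Omega$ if there are a continuous map $X^*=(\pi,\sigma):\Omega\to\operatorname{int}\mathcal X$ and constants $M,\alpha>0$ with the following properties. For each $w\in\Omega$, the curve $X^*(w(t))$ is a closed-loop solution with $e\equiv0$, and every solution with $X(0)\in\mathcal X$ satisfies

$$|X(t)-X^*(w(t))|\le M\mathrm e^{-\alpha t}|X(0)-X^*(w)|,\qquad t\ge0.\tag{3}$$

A continuous pair $(\pi,\gamma)$ *solves the regulator equations* if $x=\pi(w(t))$, $u=\gamma(w(t))$ is always a solution of (1) with $e\equiv0$. A regulator gives such a pair, with $\gamma=\theta\circ\sigma$. The *steady-state inputs* are

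$$u_w(t)=\gamma(w(t)),\qquad t\in\mathbb R.$$

### 2.1 Zero dynamics

Suppose that $l=m$ and the data are smooth. Put $h_i^0=h_i$ and $h_i^{j+1}=\partial_xh_i^j\,f+\partial_wh_i^j\,s$. The plant has *vector relative degree* $(d_1,\dots,d_m)$, with $d_i\ge0$, on an open set if $h_i^j$ is independent of $u$ for $j<d_i$ and the matrix $(\partial_uh_i^{d_i})_i$ is invertible. Define

$$H_i=\sum_{j=0}^{d_i}\binom{d_i}{j}h_i^j,\qquad A_Z=f_x-f_uH_u^{-1}H_x .$$

Along solutions, $H_i=(d/dt+1)^{d_i}e_i$. Hence a solution bounded on $\mathbb R$ has $e\equiv0$ if and only if $H\equiv0$.

The zero dynamics are *hyperbolic* along a bounded zero-error solution if $\dot y=A_Z(t)y+b(t)$ has a unique bounded solution on $\mathbb R$ for every bounded continuous $b$. This is the usual exponential dichotomy condition.

The linearization of the identity for $H_i$ shows that the bounded zero-output solutions $(y,U)$ of the linearized plant are exactly the bounded solutions of

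$$\dot y=A_Z(t)y,\qquad U=-H_u^{-1}H_xy.\tag{4}$$

Under hyperbolicity they vanish.

### 2.2 The local problem

Here $f,h,s$ are $C^1$ and vanish at the origin, and $A,B,C,D$ denote $f_x,f_u,h_x,h_u$ there. The exosystem is *neutrally stable*: the origin has arbitrarily small compact invariant neighbourhoods.

A *local regulator* is a regulator for which $\Omega$ is such a neighbourhood, $X^*(0)=0$ and $\theta(0)=0$. The exosystems of [NW] are neutrally stable, and the $C^2$ regulators considered there are local regulators in our sense (see Lemma 2.4 and the proof of Proposition 3.2 in [NW]).

By (4), hyperbolicity at the origin is equivalent to

$$\ker\begin{pmatrix}A-\lambda I&B\\ C&D\end{pmatrix}=0\qquad\text{for all }\lambda\in i\mathbb R.\tag{5}$$

Our regulators have the form

$$\begin{aligned}\dot{\hat x}&=A\hat x+Bu+Jr, & r&=e-C\hat x-Du,\\ \dot\zeta&=F\zeta+Gr, & u&=K\hat x+\kappa(\zeta),\end{aligned}\tag{6}$$

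where $F$ is diagonal and Hurwitz and $\kappa$ is globally Lipschitz.

**Theorem 1.** *Let $f,h,s$ be real analytic and the exosystem neutrally stable. Suppose that $(A,B)$ is stabilizable, $(C,A)$ is detectable, the plant has a vector relative degree near the origin, and (5) holds. Then there is a local regulator (6) of order at most $3n+2p$. If $s$ is linear, there is one of order $n+2p$.*

This follows from an exact criterion, which needs neither $l=m$ nor a relative degree. It uses three notions.

An *analytic generator of dimension $q$* for $\gamma$ is an analytic system $\dot\chi=a(\chi)$, $u=\varphi(\chi)$ near $0\in\mathbb R^q$, together with a continuous map $\iota$ defined near $w=0$. We require that $\iota(0)=0$, that $\iota$ carries exosystem trajectories to trajectories of $a$, and that $\gamma=\varphi\circ\iota$. No observability is required. If $s$ and $\gamma$ are analytic, the exosystem itself is a generator.

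A *secant signal* is a nonzero function $U:\mathbb R\to\mathbb R^m$ that is a locally uniform limit of $c_j(u_{w_j}-u_{w_j'})$, where $w_j,w_j'\to0$ and $c_j>0$.

An input $U$ is *blocked* if some solution of $\dot x=Ax+BU$ satisfies $Cx+DU\equiv0$.

**Theorem 2.** *In the local setting, let $(\pi,\gamma)$ solve the regulator equations and vanish at $0$. Suppose that $\gamma$ has an analytic generator of dimension $q\geq 1$. The following are equivalent.*

*(a) There is a local regulator whose steady state near $0$ is $(\pi,\gamma)$.*

*(b) $(A,B)$ is stabilizable, $(C,A)$ is detectable, and no secant signal is blocked.*

*(c) There is a regulator as in (a), of the form (6) and of order $n+2q$.*

### 2.3 Large signals

Let $w=(\omega,\mu)\in\mathbb R^p$, where $\dot\omega=S\omega$ with $S$ skew-symmetric, $\dot\mu=0$ and $\dim\mu\ge1$. Let $W$ be any compact invariant set of values of $\omega$, and put $\Omega_\delta=W\times\{|\mu|\le\delta\}$. Consider an observer-based controller designed for $\mu=0$, with state $z=(\hat x,\hat\omega)$:

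$$\begin{aligned}\dot{\hat x}&=f(\hat x,u,\hat\omega,0)+J_1(z,r)r, & r&=e-h(\hat x,u,\hat\omega,0),\\ \dot{\hat\omega}&=S\hat\omega+J_2(z,r)r, & u&=k(z)+v.\end{aligned}\tag{7}$$

The next theorem makes such a controller structurally stable without shrinking its sets of initial states and signals.

**Theorem 3.** *Let $f,h,k,J_1,J_2$ be everywhere real analytic. Suppose that:*

*(i) with $v=0$, (7) is a regulator on $\mathcal X\times\Omega_0$ whose steady states satisfy $z=(x,\omega)$;*

*(ii) the plant has a vector relative degree near these steady states, and its zero dynamics are hyperbolic along each of them.*

*Then there are $\delta>0$, matrices $F,G$ and a globally Lipschitz map $\kappa$ such that (7), together with*

$$\dot\zeta=F\zeta+G\binom{r}{\hat\omega},\qquad v=\kappa(\zeta),\qquad\zeta\in\mathbb R^{2p},\tag{8}$$

*is a regulator on $(\mathcal X\times\mathcal Z)\times\Omega_\delta$ for every sufficiently large closed ball $\mathcal Z$ centred at $0$.*

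### 2.4 Sharpness

**Theorem 4.** *In (a)–(c), consider*

$$\dot x=-x+u-\gamma(w),\quad e=x,\qquad \dot w_1=w_2,\quad\dot w_2=-w_1,\quad\dot\mu=0.\tag{9}$$

*(a) For $\gamma=\mu\sin w_1$, no local regulator has $\eta$ and $\theta$ differentiable at the origin. For $\gamma=\mu w_1^N$, every local regulator with this property has order at least $N+1$. In both cases, Theorem 1 gives a Lipschitz regulator of order $7$.*

*(b) For each $p=2^j+3$, there is a polynomial $\gamma$ for which every local regulator has order at least $2p-6$. Theorem 1 gives order $2p+1$.*

*(c) There is a $C^\infty$ function $\gamma$ for which no local regulator exists.*

*(d) There is a $C^\infty$ system satisfying every hypothesis of Theorem 1 except analyticity, with all exosystem states nonwandering, for which no causal error-feedback controller of any kind keeps $x$ bounded and achieves $e\to0$ for all small $w(0)$.*

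## 3. Three lemmas

For $\beta\ge0$, let $\mathcal B_\beta$ be the Banach space of continuous vector functions on $\mathbb R$ with finite norm

$$\|y\|_\beta=\sup_t\mathrm e^{-\beta|t|}|y(t)|.$$

We write $\dim_H$ for Hausdorff dimension and $c$ for constants that may change from line to line.

**Lemma 1 (directions of an analytic map).** *Let $\Psi$ be a real-analytic map from an open subset of $\mathbb R^d$ to a Banach space $\mathcal B$. Let $Q$ be a compact subset of its domain that lies in a hyperplane. If $\operatorname{dist}(y_j,Q)\to0$ and $\Psi(y_j)\ne0$, then $\Psi(y_j)/\|\Psi(y_j)\|$ has a convergent subsequence. The set of all such limits is compact and has Hausdorff dimension at most $d-1$.*

*Proof.* The set of limits is closed, so by compactness of $Q$ it suffices to work near one point $y_0\in Q$. Extend $\Psi$ to a bounded holomorphic map on a complex neighbourhood $\mathcal V$ of $y_0$.

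Let $I$ be the ideal of holomorphic germs at $y_0$ generated by the functions $\ell\circ\Psi$, for $\ell\in\mathcal B^*$ with $\|\ell\|\le1$. The ring of germs is Noetherian, so finitely many of these functions, $g=(g_1,\dots,g_\nu)$, generate $I$.

We use Cartan's division theorem with bounds [GR, §II.D]. It provides a smaller neighbourhood on which every bounded holomorphic function $\psi$ on $\mathcal V$ with germ in $I$ can be written as $\sum a_ig_i$, with $a_i$ holomorphic and $|a_i|\le c\sup_{\mathcal V}|\psi|$. With Cauchy's estimates, this gives

$$\ell(\Psi(y))=a_\ell(y)\cdot g(y)$$

on a real closed ball $V$ about $y_0$, where $a_\ell$ is bounded and Lipschitz uniformly in $\ell$.

Taking suprema over $\ell$ gives $c^{-1}|g|\le\|\Psi\|\le c|g|$ on $V$. Writing $b=g/|g|$, it also gives

$$\left\|\frac{\Psi(y)}{|g(y)|}-\frac{\Psi(y')}{|g(y')|}\right\|\le c|y-y'|+c|b(y)-b(y')|.$$

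Thus $\Psi/\|\Psi\|$ is a Lipschitz function on

$$Y=\{(y,b(y)):y\in V,\ g(y)\ne0\},$$

and it extends to a Lipschitz function on the compact set $\overline Y$. This proves the compactness statements.

The set $Y$ is bounded and subanalytic, of dimension at most $d$. For such sets, dimension equals Hausdorff dimension, and $\overline Y\setminus Y$ has smaller dimension than $Y$ [DM]. The part of the graph $Y$ over the hyperplane also has dimension at most $d-1$. So the limits lie in a Lipschitz image of a set of dimension at most $d-1$. ∎

**Lemma 2 (choice of filter).** *Let $\Sigma\subset\mathcal B_1$ be compact, with $\dim_H\Sigma<N$. Suppose that no element of $\Sigma$ vanishes identically on $(-\infty,0]$. Then, for almost every $G$ and $F=-\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ with all $\lambda_i>1$, the bounded linear map*

$$T\rho=\int_{-\infty}^0\mathrm e^{-Ft}G\rho(t)\,dt$$

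*has no zero on $\Sigma$.*

*Proof.* Let the signals take values in $\mathbb R^k$. For $\vartheta=(\lambda,b)\in P=(1,\infty)\times\mathbb R^k$, put

$$\ell(\rho,\vartheta)=\int_{-\infty}^0\mathrm e^{\lambda t}\,b^\top\rho(t)\,dt.$$

This function is smooth on $\mathcal B_1\times P$. For $\rho\in\Sigma$ it is analytic in $\vartheta$, and it is not identically zero, by uniqueness of the Laplace transform. Hence at each zero of $\ell$ in $\Sigma\times P$, some derivative $\partial_\vartheta^\nu\ell$ vanishes and has nonzero $\vartheta$-gradient.

By the implicit function theorem and separability, these zeros are covered by countably many sets, on each of which one coordinate of $\vartheta$ is a Lipschitz function of $\rho$ and the other $k$ coordinates.

Call $(\vartheta_1,\dots,\vartheta_N)\in P^N$ bad if the functions $\ell(\cdot,\vartheta_i)$ have a common zero in $\Sigma$. The bad tuples are then covered by countably many Lipschitz images of subsets of $\Sigma\times\mathbb R^{kN}$. Their dimension is at most $\dim_H\Sigma+kN<\dim P^N$, so they form a null set. ∎

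If $\rho$ is bounded, then $\zeta(t)=T\rho(t+\cdot)$ solves $\dot\zeta=F\zeta+G\rho$.

**Lemma 3 (perturbed cascade).** *Let $A_1,A_2,A_3,B_1,C_1$ be bounded continuous matrix functions of time. Suppose that $A_1$ and $A_2$ generate uniformly exponentially stable systems and that $F$ is Hurwitz. For each $L$ there are $\epsilon_0,M,\alpha>0$ with the following property. If $Y=(\varepsilon,\tilde\zeta,\tilde x)$ satisfies*

$$\begin{aligned}\dot\varepsilon&=A_1\varepsilon+d_1,\\ \dot{\tilde\zeta}&=F\tilde\zeta+GC_1\varepsilon+d_2,\\ \dot{\tilde x}&=A_2\tilde x+A_3\varepsilon+B_1\tilde v+d_3\end{aligned}\tag{10}$$

*on $[t_0,t]$, with $|\tilde v|\le L|\tilde\zeta|$ and $|d|\le\epsilon_0|Y|$, then $|Y(t)|\le M\mathrm e^{-\alpha(t-t_0)}|Y(t_0)|$. The constants depend only on $F,G,L$, the matrix bounds and the stability constants.*

*Proof.* Take quadratic Lyapunov functions $V_1,V_2,V_3$ for $A_1,F,A_2$. They are uniformly equivalent to the squared norms, and their derivatives along these three systems are minus the squared norms. For $d=0$, (10) gives

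$$\dot V_1=-|\varepsilon|^2,\qquad\dot V_2\le-\tfrac12|\tilde\zeta|^2+c|\varepsilon|^2,\qquad\dot V_3\le-\tfrac12|\tilde x|^2+c(|\varepsilon|^2+|\tilde\zeta|^2).$$

For large $R$ and general $d$, the function $V=R^2V_1+RV_2+V_3$ therefore satisfies $\dot V\le-\frac12|Y|^2+c'|Y||d|$. Take $\epsilon_0=1/(4c')$. ∎

## 4. Differences of steady-state inputs

Let $\dot\chi=a(\chi)$, $u=\varphi(\chi)$ be any analytic system. Put

$$\varphi_k=L_a^k\varphi,\qquad \Delta_k(\chi,\chi')=\varphi_k(\chi)-\varphi_k(\chi').$$

At any point $(\chi_0,\chi_0')$, the ideals of analytic germs generated by the components of $\Delta_0,\dots,\Delta_k$ form an ascending chain, which stabilizes. Hence, for some $N\ge1$ and analytic matrices $M_k$,

$$\Delta_N=\sum_{k<N}M_k(\chi,\chi')\,\Delta_k\qquad\text{near }(\chi_0,\chi_0').\tag{11}$$

Thus the difference of two outputs satisfies a linear differential equation. We first record a consequence of independent interest.

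**Proposition.** *For every compact set $\mathcal A$ in the domain of an analytic system, there are $N$ and a globally Lipschitz map $\psi$ such that $\varphi_N=\psi(\varphi_0,\dots,\varphi_{N-1})$ on $\mathcal A$.*

*Proof.* Differentiating (11) along $(a(\chi),a(\chi'))$ gives relations of the same form, on the same neighbourhood, for every larger $N$. A finite cover of $\mathcal A\times\mathcal A$ then gives one $N$ with $|\Delta_N|\le c\sum_{k<N}|\Delta_k|$ on $\mathcal A\times\mathcal A$. So $\psi$ is well defined and Lipschitz on the image of $\mathcal A$, and it has a global Lipschitz extension. ∎

In particular, Assumption 2-nl of [BI] holds automatically for analytic plants and exosystems. For non-minimum-phase plants we need more precise information.

**Lemma 4.** *Under the hypotheses of Theorem 2, there is a finite-dimensional space of exponential polynomials with purely imaginary exponents, containing a compact set $\Sigma$ of secant signals, such that:*

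*(i) $\dim_H\Sigma\le2q-1$;*

*(ii) if $w_j,w_j'\to0$ and $u_{w_j}\ne u_{w_j'}$, then along a subsequence there are $c_j>0$ and $U\in\Sigma$ with $c_j(u_{w_j}-u_{w'_j})\to U$ in $\mathcal B_\beta$ for every $\beta>0$.*

*Proof.* Use (11) at $(0,0)$, and let $\Psi=(\Delta_0,\dots,\Delta_{N-1})$. The function $\Psi(\iota(w_j(t)),\iota(w'_j(t)))$ lists the derivatives of $u_{w_j}-u_{w_j'}$ of orders $0,\dots,N-1$. By neutral stability, its arguments tend to zero uniformly in $t\in\mathbb R$. So for large $j$ it is a nonzero bounded solution of

$$\dot y=(\Phi+E_j(t))y,\qquad\sup_t\|E_j(t)\|\to0,$$

where $\Phi$ is the block companion matrix formed from the $M_k(0,0)$. Multiply it by $c_j>0$ to obtain a solution $y_j$ with $|y_j(0)|=1$.

Let $P_c,P_s,P_u$ be the centre, stable and unstable projections of $\Phi$. For all small $\beta>0$, the operator

$$(\mathcal Ky)(t)=\int_0^t\mathrm e^{\Phi(t-\tau)}P_cy(\tau)\,d\tau+\int_{-\infty}^t\mathrm e^{\Phi(t-\tau)}P_sy(\tau)\,d\tau-\int_t^\infty\mathrm e^{\Phi(t-\tau)}P_uy(\tau)\,d\tau$$

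is bounded on $\mathcal B_\beta$. Since $y_j$ is bounded on $\mathbb R$, variation of constants gives

$$y_j=\mathrm e^{\Phi t}P_cy_j(0)+\mathcal K(E_jy_j).$$

It follows that $\|y_j\|_\beta\le c+o(1)\|y_j\|_\beta$. Hence the norms $\|y_j\|_\beta$ are bounded, and

$$\|y_j-\mathrm e^{\Phi t}P_cy_j(0)\|_\beta\to0.$$

Pass to a subsequence with $y_j(0)\to b$. Then $|b|=1$, $b=P_cb$, and $y_j\to\mathrm e^{\Phi t}b$ in $\mathcal B_\beta$ for all small $\beta>0$, hence for all $\beta>0$. The first block $U$ of $\mathrm e^{\Phi t}b$ is an exponential polynomial with imaginary exponents. It is nonzero, because $b$ lists its derivatives at $0$.

The vectors $b$ arising in this way form a compact set. By Lemma 1, applied to $\Psi$ with $Q=\{0\}\subset\mathbb R^{2q}$, this set has dimension at most $2q-1$. Let $\Sigma$ be its image under the linear map $b\mapsto U$. ∎

Comparing normalizations shows that every secant signal is a positive multiple of an element of $\Sigma$. It also shows that a subsequence of its defining sequence converges in every $\mathcal B_\beta$ with $\beta>0$.

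## 5. Proof of Theorem 2

Clearly (c) implies (a).

### (b) implies (c)

Choose $K$ and $J$ so that $A+BK$ and $A-JC$ are Hurwitz. For a signal $u$, define

$$\hat x[u](t)=\int_{-\infty}^t\mathrm e^{(A-JC)(t-\tau)}(B-JD)u(\tau)\,d\tau,$$

$$r[u]=-C\hat x[u]-Du,\qquad v[u]=u-K\hat x[u].$$

These are the steady-state responses of the observer in (6) when $e\equiv0$. For a fixed small $\beta\in(0,1)$, they are bounded linear operators on $\mathcal B_\beta$ that commute with time shifts.

*The filter.* Let $U\in\Sigma$. If $r[U]\equiv0$, then $x=\hat x[U]$ satisfies $\dot x=Ax+BU$ and $Cx+DU=0$, contrary to (b). So $r[U]$ is a nonzero exponential polynomial, and it does not vanish identically on $(-\infty,0]$. Lemma 2, applied to $r[\Sigma]$ with $N=2q$, gives $F$ and $G$ such that

$$Tr[U]\ne0\qquad\text{for all }U\in\Sigma.\tag{12}$$

*The static map.* Define

$$\hat x^*(w)=\hat x[u_w](0),\qquad\zeta^*(w)=Tr[u_w],\qquad v^*(w)=v[u_w](0).$$

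These functions are continuous and vanish at $0$. We claim that, for some $L$ and some compact invariant neighbourhood $\Omega$ of $0$,

$$|v^*(w)-v^*(w')|\le L|\zeta^*(w)-\zeta^*(w')|,\qquad w,w'\in\Omega.\tag{13}$$

Otherwise there are $w_j,w_j'\to0$ for which (13) fails with $L=j$. In particular $u_{w_j}\ne u_{w_j'}$. Take a subsequence, $c_j$ and $U$ from Lemma 4. Then $c_j(v^*(w_j)-v^*(w_j'))$ converges. Hence $c_j(\zeta^*(w_j)-\zeta^*(w_j'))\to0$, which says that $Tr[U]=0$. This contradicts (12).

By (13), the formula

$$\kappa_i(\zeta)=\min_{w\in\Omega}\big(v_i^*(w)+L|\zeta-\zeta^*(w)|\big),\qquad i=1,\dots,m,\tag{14}$$

defines a globally Lipschitz map with $\kappa\circ\zeta^*=v^*$ on $\Omega$. Since $u_{w(t)}=u_w(t+\cdot)$, the curve $(\pi,\hat x^*,\zeta^*)(w(t))$ solves the closed loop (1), (6), with $u=u_w$ and $e\equiv0$.

*Stability.* Let tildes denote differences from this solution, put $v=\kappa(\zeta)$, and let $\varepsilon=\tilde x-\tilde{\hat x}$. Then

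$$\dot{\tilde x}=A\tilde x+B\tilde u+d_f,\qquad e=C\tilde x+D\tilde u+d_h,$$

$$\tilde r=C\varepsilon+d_h,\qquad\tilde u=K(\tilde x-\varepsilon)+\tilde v,\qquad|\tilde v|\le\sqrt m\,L|\tilde\zeta|.$$

Since $f$ and $h$ are $C^1$, we have $|d_f|+|d_h|\le o(1)(|\tilde x|+|\tilde u|)$ as $(\tilde x,\tilde u,w)\to0$. Thus $Y=(\varepsilon,\tilde\zeta,\tilde x)$ satisfies (10), with

$$A_1=A-JC,\quad A_2=A+BK,\quad A_3=-BK,\quad B_1=B,\quad C_1=C$$

and $d=(d_f-Jd_h,\,Gd_h,\,d_f)$.

Keep $\kappa$ fixed and take $\epsilon_0,M$ from Lemma 3. Choose $\varrho>0$ and shrink $\Omega$ so that $|d|\le\epsilon_0|Y|$ whenever $|Y|\le\varrho$ and $w\in\Omega$. Solutions with $|Y(0)|<\varrho/M$ then remain in this region and decay exponentially. Taking a small ball for $\mathcal X$, and shrinking $\Omega$ once more, gives (3).

### (a) implies (b)

We use a quantitative internal model principle, which does not require analyticity.

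**Lemma 5.** *For every local regulator there are $c,\beta>0$ such that, for $w,w'$ near $0$,*

$$|\sigma(w)-\sigma(w')|\le c\,\|u_w-u_{w'}\|_\beta .$$

*Moreover, $\sigma(w)=\sigma(w')$ if and only if $u_w=u_{w'}$.*

*Proof.* Choose $t_0$ with $M\mathrm e^{-\alpha t_0}\le\frac12$. The curve $(\pi(w'(t)),\sigma(w(t)))$ satisfies the closed-loop equations driven by $w'(t)$, up to a defect of size at most $c|u_w(t)-u_{w'}(t)|$. Its distance from $X^*(w'(t))$ is $g(t)=|\sigma(w(t))-\sigma(w'(t))|$.

Compare this curve with the true solution that starts from the same point at time $t$. Gronwall's inequality and (3) give

$$g(t+t_0)\le\tfrac12g(t)+c\max_{[t,t+t_0]}|u_w-u_{w'}|.$$

Since $g$ is bounded, iteration backwards in time proves the estimate whenever $\mathrm e^{\beta t_0}<2$.

Conversely, $\sigma(w)$ determines the solution $\sigma(w(t))$ of $\dot\xi=\eta(\xi,0)$, and hence determines $u_w$. ∎

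*No secant signal is blocked.* Suppose that a secant signal $U=\lim c_j(u_{w_j}-u_{w_j'})$ is blocked, with state trajectory $x$. Necessarily $c_j\to\infty$. The curve

$$Y_j(t)=\big(\pi(w_j'(t))+x(t)/c_j,\ \sigma(w_j(t))\big)$$

satisfies the closed-loop equations driven by $w_j'(t)$, up to a defect $o(1/c_j)$ on bounded time intervals. Indeed, the first-order terms cancel because $\dot x=Ax+BU$ and $Cx+DU=0$. By Gronwall's inequality and (3), for each fixed $t\ge0$,

$$c_j|Y_j(t)-X^*(w_j'(t))|\le M\mathrm e^{-\alpha t}c_j|Y_j(0)-X^*(w_j')|+o(1).$$

By Lemmas 4 and 5, $c_j|Y_j(0)-X^*(w_j')|$ is bounded along a subsequence. Since $\theta$ is Lipschitz, we obtain $|x(t)|+|U(t)|\le c\,\mathrm e^{-\alpha t}$. This is impossible for a nonzero exponential polynomial $U$ with imaginary exponents.

*Detectability.* Apply the same argument with $U=0$, $w_j=w_j'=0$ and $c_j=j$. It shows that every solution of $\dot x=Ax$, $Cx=0$ decays.

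*Stabilizability.* Suppose that a row vector $\ell$ satisfies $\ell A=\lambda\ell$ and $\ell B=0$, with $\operatorname{Re}\lambda\ge0$. Start the closed loop at $(\epsilon x_0,0)$ with $w=0$. By (3), $|x|+|u|\le c\epsilon\,\mathrm e^{-\alpha t}$. Therefore

$$\epsilon\,\ell x_0=-\int_0^\infty\mathrm e^{-\lambda t}\,\ell\big(f(x,u,0)-Ax-Bu\big)\,dt=o(\epsilon).$$

Since $x_0$ is arbitrary, $\ell=0$. ∎

## 6. Proof of Theorem 1

Solve $H(x,u,w)=0$ near the origin by an analytic function $u=\varphi(x,w)$. Consider the analytic system

$$\dot x=f(x,\varphi(x,w),w),\qquad\dot w=s(w).\tag{15}$$

Its linearization is block triangular. The block $A_Z$ has no imaginary eigenvalues, by (4) and (5). The block $s'(0)$ has only imaginary eigenvalues, since the exosystem is stable in both time directions. So the centre manifold theorem [Ca] gives a $C^1$ graph $x=\pi(w)$ through the origin, invariant over a small compact invariant neighbourhood of $w=0$.

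Solutions on this graph are bounded on $\mathbb R$ and have $H\equiv0$, hence $e\equiv0$. Thus $\pi$ and $\gamma(w)=\varphi(\pi(w),w)$ solve the regulator equations. Although $\pi$ need not be analytic, (15) with output $\varphi$ is an analytic generator of dimension $n+p$, with $\iota(w)=(\pi(w),w)$.

Suppose that a secant signal $U$ is blocked, with state trajectory $x$. By Lemma 4, $(x,U)$ is an exponential polynomial containing some exponent $\lambda\in i\mathbb R$. The leading coefficient of the polynomial multiplying $\mathrm e^{\lambda t}$ is a nonzero vector in the kernel in (5), a contradiction. Theorem 2 now gives a regulator of order $n+2(n+p)$.

If $s$ is linear, it is skew-symmetric in suitable coordinates. The next lemma, with $\Omega_0=\{0\}$, then provides an analytic solution $\pi(w)=x_w(0)$, $\gamma(w)=u_w(0)$ of the regulator equations. So we may take $q=p$. ∎

**Lemma 6.** *Let the plant be analytic and let $s$ be linear and skew-symmetric. Suppose that the regulator equations have a continuous solution on a compact invariant set $\Omega_0$, with a vector relative degree nearby and hyperbolic zero dynamics along each trajectory. Then these trajectories extend to a family of zero-error solutions $(x_w,u_w)\in\mathcal B_0$ that depends analytically on $w$ in an invariant open neighbourhood of $\Omega_0$. Moreover,*

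$$(x_{w(t)},u_{w(t)})=(x_w,u_w)(t+\cdot).$$

*Proof.* Let $\mathcal B_0^1$ be the space of functions in $\mathcal B_0$ with derivative in $\mathcal B_0$. Consider the map

$$(x,u,w)\longmapsto\big(\dot x-f(x,u,w(\cdot)),\ H(x,u,w(\cdot))\big)$$

from an open subset of $\mathcal B_0^1\times\mathcal B_0\times\mathbb R^p$ to $\mathcal B_0\times\mathcal B_0$. It is analytic near the given solutions. This is because $w\mapsto w(\cdot)\in\mathcal B_0$ is bounded and linear, and $f,H$ extend holomorphically to a uniform neighbourhood of the compact set traced by those solutions.

Its derivative in $(x,u)$ is invertible: eliminate the variation of $u$ using $H_u^{-1}$, and then use hyperbolicity. So the analytic implicit function theorem applies at each point of $\Omega_0$.

The flow is isometric, so the given solutions depend continuously on $w\in\Omega_0$ in these norms. By compactness, the radii of existence and uniqueness can be taken uniform, and the local families patch together on a distance neighbourhood of $\Omega_0$. Time shifts preserve the equations and all distances involved, so uniqueness gives the shift identity. Finally, $H\equiv0$ and boundedness give $e\equiv0$. ∎

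## 7. Proof of Theorem 3

**Step 1: the nominal linearization.** Let $\mu=0$ and $\varepsilon=(x-\hat x,\omega-\hat\omega)$. On the set $\varepsilon=0$ we have $r=0$ and $\dot\varepsilon=0$, whatever $x$ and $v$ are. Hence the linearization of (1), (7) along a nominal steady state, with $\omega(t)$ fixed, has the form

$$\dot\varepsilon=A_1(t)\varepsilon,\qquad\dot{\tilde x}=A_2(t)\tilde x+A_3(t)\varepsilon+B_1(t)\tilde v,\qquad(\tilde r,\tilde{\hat\omega})=C_1(t)\varepsilon.\tag{16}$$

Letting the initial deviation in (3) tend to zero shows that (16) with $\tilde v=0$ is exponentially stable, uniformly in $\omega\in W$ and in the initial time. By triangularity, the same holds for $A_1$ and $A_2$. Also, $A_1$ is the Jacobian in $z$ of the observer equations in (7) with $u$ and $e$ held fixed.

**Step 2: perturbed steady states.** Adjoin to the plant the observer equations in (7), driven by $u$ and with $e$ replaced by $0$. The matrix $A_Z$ of this extended plant is block triangular, with the original $A_Z$ and $A_1$ as diagonal blocks. So its zero dynamics are hyperbolic.

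Lemma 6 gives zero-error solutions $(x_w,z_w,u_w)\in\mathcal B_0$, analytic in $w$ near $\Omega_0$. Put

$$r_w=-h(\hat x_w,u_w,\hat\omega_w,0),\qquad v_w=u_w-k(z_w).$$

Both vanish for $w\in\Omega_0$. All these signals are almost periodic, since they are continuous functions of $w(t)$.

**Step 3: the Lipschitz estimate.** Apply Lemma 1 to

$$\Psi(w,w')=(u,\hat x,\hat\omega,r,v)_w-(u,\hat x,\hat\omega,r,v)_{w'}\in\mathcal B_0,$$

with $Q=\Omega_0\times\Omega_0$, which lies in a hyperplane of $\mathbb R^{2p}$. The limit directions $(U,\hat X,\hat W,R,V)$ are almost periodic and have norm one. They form a compact set $\Sigma$ of dimension at most $2p-1$.

We claim that $(R,\hat W)\ne0$ on $\Sigma$. Suppose otherwise. Take a defining sequence, and pass to a subsequence with $w_j\to w_0$ and $w_j'\to w_0'$, where $w_0,w_0'\in\Omega_0$. Since $\Psi$ is bounded and $\hat W=0$, we have $\hat\omega_{w_0}=\hat\omega_{w_0'}$. By (i), $w_0=w_0'$.

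Subtract the equations for $\hat x$ and $r$ at $w_j$ and $w_j'$, and divide by $\|\Psi(w_j,w_j')\|_0$. With primes marking evaluation at $w_j'$, the difference of the injection terms is

$$J_1\,(r-r')+(J_1-J_1')\,r'.$$

After division this tends to zero, because $R=0$ and $r'\to0$ uniformly. In the limit,

$$\dot{\hat X}=f_x\hat X+f_uU,\qquad h_x\hat X+h_uU=0$$

along the nominal solution at $w_0$. By (4) and hyperbolicity, $\hat X=0$ and $U=0$. Then $V=U-k_z\cdot(\hat X,\hat W)=0$ as well. This contradicts the normalization and proves the claim.

A nonzero almost periodic function cannot vanish on a half-line. So Lemma 2, with $N=2p$, gives $F,G$ such that $T(R,\hat W)\ne0$ on $\Sigma$. Set

$$\zeta^*(w)=T(r_w,\hat\omega_w),\qquad v^*(w)=v_w(0).$$

Then (13) holds on $\Omega_\delta$ for some $\delta>0$ and some $L$. Otherwise, pairs in $\Omega_{1/j}$ violating it with $L=j$ would yield, by Lemma 1, an element of $\Sigma$ with $T(R,\hat W)=0$.

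Define $\kappa_0$ by (14), and keep it fixed. Let $\kappa$ be $\kappa_0$ followed by the nearest-point projection onto the ball $\{|v|\le b\}$, with $b>0$ chosen below. This does not increase the Lipschitz constant. Once $\delta$ is so small that $|v^*|\le b$ on $\Omega_\delta$, the curve $(x_w(t),z_w(t),\zeta^*(w(t)))$ is a zero-error solution of (1), (7), (8). For small $\delta$, its first two components lie in $\operatorname{int}\mathcal X$.

**Step 4: attraction from all of $\mathcal X$.** Write $X=(x,z)$, and let $X^0(\omega)$ be the nominal steady state. Consider the tube $|X-X^0(\omega(t))|\le\varrho$, with $\varrho$ so small that the tube lies in $\mathcal X$.

Inside the tube, the difference $Y$ between a closed-loop solution and the perturbed steady state satisfies (10), with the matrices of (16). By the mean value theorem,

$$|d|\le o(1)(|\tilde X|+|\tilde v|)\qquad\text{as }\varrho,b,\delta\to0,$$

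with no restriction on $\zeta$. Fix $\varrho$ so that Lemma 3 applies in the tube for all sufficiently small $b$ and $\delta$.

By (i), there is $t_0$ such that every nominal solution from $\mathcal X$ lies within $\varrho/2$ of $X^0(\omega(t))$ for $t\ge t_0$. By Gronwall's inequality, we can choose $b$, and then $\delta$, so that every solution from $\mathcal X$ with $|v|\le b$ and $|\mu|\le\delta$ stays within $\varrho/2$ of the corresponding nominal solution on $[0,2t_0]$.

Such a solution lies in the tube, and hence in $\mathcal X$, on $[t_0,2t_0]$. Restarting the argument at $t_0,2t_0,\dots$ shows that it lies in the tube for all $t\ge t_0$.

On $[0,t_0]$, Gronwall's inequality gives $|Y(t)|\le c|Y(0)|$. After $t_0$, Lemma 3 gives exponential decay. Together these prove (3). ∎

## 8. Proof of Theorem 4

For (9), every local regulator has $\pi=0$ and $u_w(t)=\gamma(w(t))$. Given such a regulator, fix a small $a>0$ and consider the points $w=(a,0,\mu)$.

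**(a)** Write $\gamma=\mu g(w_1)$, and suppose that $\eta,\theta$ are differentiable at the origin. Lemma 5 with $w'=0$ gives $|\sigma(w(t))|\le c|\mu|$ for all $t$. So, along a sequence $\mu\to0$, the functions $\sigma(w(t))/\mu$ converge locally uniformly to a solution of

$$\dot\Xi=\eta_\xi(0,0)\,\Xi,\qquad\theta'(0)\,\Xi(t)=g(a\cos t).$$

Thus $g(a\cos t)$ is an exponential polynomial with at most $\dim\xi$ distinct exponents.

The function $(a\cos t)^N$ has $N+1$ distinct exponents. The function $\sin(a\cos t)$ is not an exponential polynomial at all, since its modulus at $t=\pi/2+i\tau$, $\tau>0$, is $\sinh(a\sinh\tau)$.

**(b)** Let $k=2^j$ and $\mu\in\mathbb R^{k+1}$, so that $p=k+3$. Choose distinct positive integers $N_{bc}$ and put

$$\gamma=\sum_{b\le c}\mu_b\mu_c\operatorname{Re}(w_1+iw_2)^{N_{bc}}.$$

The points $(a,0,\mu)$ and $(a,0,\mu')$ give the same steady-state input exactly when $\mu'=\pm\mu$. By Lemma 5, the restriction of $\mu\mapsto\sigma(a,0,\mu)$ to a small sphere induces a topological embedding of $\mathbb{RP}^k$ in the controller's state space. When $k$ is a power of two, $\mathbb{RP}^k$ has no topological embedding in $\mathbb R^{2k-1}$ [Th]. So the order is at least $2k=2p-6$.

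**(c)** Let $\gamma=\sum_{k\ge1}b_k(\mu)\operatorname{Re}(w_1+iw_2)^k$. Here the $b_k$ are nonzero bump functions with disjoint supports tending to $0$, with amplitudes decreasing fast enough that $\gamma$ is $C^\infty$.

If $k$ is large and $b_k(\mu)\ne0$, then $u_w$ is nonconstant and has period $2\pi/k$. By Lemma 5, the same is true of the solution $\xi=\sigma(w(t))$ of $\dot\xi=\eta(\xi,0)$. Let $\Lambda$ be a Lipschitz constant for $\eta$ near the origin. Since $\dot\xi$ has mean zero,

$$\max|\dot\xi|\le\max_{t,t'}|\dot\xi(t)-\dot\xi(t')|\le\frac{2\pi\Lambda}{k}\max|\dot\xi|.$$

This is impossible for large $k$.

**(d)** Take the plant

$$\dot x=-x+u,\qquad e=u-2x-g(w).$$

It is stable, has relative degree zero, and its only zero is at $1$. The only property of causal error feedback that we use is this: for fixed initial states of plant and controller, $x(t)$ is determined by $g(w(\cdot))$ on $[0,t]$.

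*The exosystem.* Take a smooth $1$-periodic Hamiltonian vector field $Z_\tau$, compactly supported in an open disc, whose time-one map has a Smale horseshoe. Let $\phi_\tau$ be its flow from time $0$. There are disjoint compact sets $R_0,R_1$ such that, for every binary sequence $(a_k)_{k\ge0}$, some point $y$ satisfies $\phi_k(y)\in R_{a_k}$ for all $k$.

On the solid torus, consider $\dot y=Z_\tau(y)$, $\dot\tau=\chi(y)$. Here $\chi$ is a compactly supported cutoff, equal to $1$ on a smaller disc containing $R_0$, $R_1$ and the supports of the $Z_\tau$. This field is compactly supported and divergence free. By Poincaré recurrence, all its points are nonwandering.

Let $\psi\ge0$ be a nonzero bump function supported in $(0,1)$. Let $b$ be smooth and compactly supported, with $b=0$ on $R_0$ and $b=1$ on $R_1$. The output $\psi(\tau)\,b(\phi_\tau^{-1}y)$, for $0\le\tau\le1$, is smooth on the torus and produces every pulse train $\sum_k a_k\psi(t-k)$.

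Place copies of this torus in separated spherical shells shrinking to $0\in\mathbb R^3$. Multiply the fields and outputs by rapidly decreasing positive constants, and extend by zero. This gives $C^\infty$ maps $s$ and $g$. The exosystem is neutrally stable and all its points are nonwandering. For each neighbourhood of $0$ there are $\epsilon>0$ and $t_0\ge2$ such that all the signals

$$g(w(t))=\epsilon\sum_{k\ge0}a_k\psi(t/t_0-k),\qquad t\ge0,$$

arise from initial states in that neighbourhood.

*The obstruction.* Suppose that a controller keeps $x$ bounded and achieves $e\to0$ for all these signals. Since $\dot x=x+g+e$, boundedness gives

$$x(kt_0)=-\int_0^\infty\mathrm e^{-\tau}(g+e)(kt_0+\tau)\,d\tau=-c_0\sum_{i\ge0}\mathrm e^{-it_0}a_{k+i}+o(1),$$

where $i$ is a summation index and $c_0>0$ does not depend on the sequence. As $t_0\ge2$, it follows that $|x(kt_0)/c_0+a_k|\le\frac14$ for all large $k$.

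But $x(kt_0)$ depends only on $a_0,\dots,a_{k-1}$. So we can choose the $a_k\in\{0,1\}$ recursively with $|x(kt_0)/c_0+a_k|\ge\frac12$ for every $k$. This is a contradiction. ∎

## 9. Scope

Theorems 1–3 give robustness in the sense of structural stability: the parameters range over a neighbourhood of their nominal value, whose size we do not estimate. Theorem 3 requires a linear exosystem, whereas Theorem 1 allows nonlinear exosystems and uncertain frequencies. Theorem 4(b) shows that the coefficient of $p$ in the order bounds is optimal. We do not claim that their dependence on $n$ is optimal.
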